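\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{The Optimal Error Tradeoff in\\ Sequential Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which pairs of error probabilities a sequential test between two distributions $P_0$ and $P_1$ can attain, assuming only that both relative entropies are positive and finite. When the expected sample size is at most $n$, we prove a converse that holds for every $n$ and is tight, along the whole boundary of the achievable region, up to a factor exponentially close to one. It yields the second-order asymptotics for every such pair of distributions. In the arithmetic case, which Li and Tan left open, the second-order term is an explicit oscillating sequence that in general has no limit. It is bounded if and only if the log-likelihood ratio has finite variances, and we find its growth otherwise. We also obtain the constant term when one error probability does not vanish. When instead the probability of using more than $n$ samples is constrained, we identify the closure of the achievable region exactly and deduce the third-order term.
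\end{abstract}

\section{Introduction}
In \emph{binary hypothesis testing}, independent samples are drawn from one of two known distributions $P_0$ and $P_1$, and the observer must say which. Declaring $P_1$ when $P_0$ is in effect is a type-I error, and the opposite mistake is a type-II error. With a fixed number of samples, the Neyman--Pearson lemma describes the best tradeoff between the two, and one error exponent can be raised only by lowering the other.

A \emph{sequential} test lets the data decide when to stop. Wald's sequential probability ratio test (SPRT) \cite{Wald,WW} attains the exponents $D(P_1\|P_0)$ and $D(P_0\|P_1)$ at once. Li and Tan \cite{LT} asked how quickly this corner point is approached. Under a \emph{probabilistic constraint} on the sample size and a third-moment condition, they found a correction of order $\sqrt n$ to the logarithms of the error probabilities. Under an \emph{expectation constraint} they found a constant correction, provided that the log-likelihood ratio is non-arithmetic and has finite second moments. They left the arithmetic case open.

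\subsection{Main Contributions}
We remove these hypotheses from the result for the expectation constraint, and we describe the whole achievable region rather than its corner.
\begin{itemize}
\item Theorem~\ref{thm:region}, the main result, gives the region under the expectation constraint up to a factor $1+e^{-\Theta(n)}$. The bound is written in terms of the ladder variables of the log-likelihood ratio.
\item Theorem~\ref{thm:expansion} expands the boundary of this region, uniformly from the corner up to type-I error probability one.
\item Theorem~\ref{thm:corner} gives the second-order term at the corner for all pairs of distributions, including the arithmetic ones. It is attained without randomization.
\item Theorem~\ref{thm:prob} reduces the probabilistic constraint exactly to fixed-length testing. Its proof is elementary. It adds a third-order term to the result of \cite{LT} and answers the question on moderate deviations raised there.
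\end{itemize}
The main difficulty is that a test has two stopping boundaries, while renewal theory gives exact formulas for only one. We separate them by two representations. The first writes the cost of declaring $P_0$ through the running maximum of the log-likelihood ratio. The second writes the saving from declaring $P_1$ through its overall minimum. The function in the second representation turns out to be monotone (Lemma~\ref{lem:h}), so that the converse becomes a rearrangement inequality.

\subsection{Related Works}
In information theory, the closest work is \cite{LT}; see \cite{PLT} for a composite version. Lalitha and Javidi \cite{LJ} compared sequential tests with fixed-length tests that may abstain, at the level of exponents. Theorem~\ref{thm:prob} is an exact form of that comparison. Gaining a factor $1/(1-a)$ by giving up with probability $a$ is familiar from variable-length coding \cite{PPV11}. Devassy \emph{et al.}\ \cite{Dev} used randomized SPRTs to find the least expected sample size for a particular pair arising from the erasure channel. Their answer interpolates between lattice points as ours does.

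In statistics, Wald and Wolfowitz \cite{WW} proved that the SPRT minimizes both expected sample sizes at its own error probabilities, but this does not evaluate the optimum. Wald's lower bound \cite{Wald} ignores the overshoot and in general loses a constant factor in the error probability. Expansions for a given SPRT as both boundaries recede are in \cite{Siegmund,Woodroofe,Lotov87}, and in \cite{Lotov16} with exponentially small remainders under Cram\'er's condition. Lorden \cite{Lorden} proved optimality to within $o(1)$ samples as all error probabilities vanish. Recent work uses the overshoot to sharpen particular tests \cite{FR,dlP}.

Several of our ingredients are known. The optimality of the one-sided SPRT (Lemmas~\ref{lem:stop} and~\ref{lem:pi}) is classical \cite{CRS,Lorden}, and our constant $L$ is Lorden's $L$-number. Solving a stopping problem by representing the reward through an extremum is the method of \cite{DLT,NS,BF}. The renewal estimate behind Theorem~\ref{thm:expansion}(iii) is of the kind proved by Sgibnev \cite{Sgibnev}. To our knowledge, the two-sided bound of Theorem~\ref{thm:region}, its uniform tightness, and the resulting formulas for the optimum are new.

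\section{Problem Setup}
Let $P_0,P_1$ be probability measures on a common measurable space. Our only standing assumption, as in \cite{LT}, is that
\[
D=D(P_0\|P_1)\quad\text{and}\quad\tilde D=D(P_1\|P_0)
\]
are positive and finite. Under hypothesis $H_i$ the observations $X_1,X_2,\ldots$ are i.i.d.\ with law $P_i$, and we write $P_i$ and $\E_i$ for probability and expectation. Put
\[
Y_k=\log\frac{\mathrm dP_0}{\mathrm dP_1}(X_k),\qquad S_k=\sum_{j=1}^kY_j,\qquad S_0=0,\qquad V=\mathrm{Var}_0(Y_1)\in(0,\infty].
\]
\emph{A tilde always denotes the same quantity with $P_0$ and $P_1$ interchanged.} If $Y_1$ is arithmetic, its span $d$ is the largest $d>0$ with $Y_1\in d\mathbb Z$ almost surely, and we set $\mathbb G=d\mathbb Z$. Otherwise $d=0$ and $\mathbb G=\mathbb R$.

Let $\xi_0,\xi_1$ be independent uniform variables on $(0,1)$, independent of the data, and let $\F_k=\sigma(\xi_0,\xi_1,X_1,\ldots,X_k)$. A \emph{sequential hypothesis test} (SHT) $(\delta,T)$ consists of a stopping time $T\ge0$, almost surely finite under both hypotheses, and an $\F_T$-measurable decision $\delta\in\{0,1\}$. It is \emph{deterministic} if $T\geq1$ and it does not use $\xi_0,\xi_1$. These are the tests of \cite{LT}. The error probabilities are $P_{1|0}=P_0(\delta=1)$ and $P_{0|1}=P_1(\delta=0)$.

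The \emph{probabilistic constraint} is $\max_iP_i(T>n)\le\eps$, where $0<\eps<1$. The \emph{expectation constraint} is $\max_i\E_i[T]\le n$.

\begin{definition}
A pair $(a,b)\in(0,1)^2$ is \emph{achievable} under a constraint if some SHT satisfying it has $P_{1|0}\le a$ and $P_{0|1}\le b$. We write $b_n^*(a)$ for the infimum of those $b$ for which $(a,b)$ is achievable under the expectation constraint.
\end{definition}

\begin{definition}\label{def:FG}
For $\lambda\in[0,1]$, let
\[
f_n=\lambda\big(\log P_{1|0}+n\tilde D\big)+(1-\lambda)\big(\log P_{0|1}+nD\big).
\]
Among SHTs with $P_{1|0},P_{0|1}\le n^{-2}$, let $G_n(\lambda,\eps)$ be the supremum of $-f_n/\sqrt n$ under the probabilistic constraint, and let $F_n(\lambda)$ be the infimum of $f_n$ under the expectation constraint.
\end{definition}

\begin{remark}
Definition~\ref{def:FG} amends the definitions in \cite{LT} in two ways. The extremum defining $F_n$ is printed there as a supremum, but is treated as an infimum. Also, no cap on the error probabilities is stated there. Some cap is needed, since a test that ignores the data has one error probability equal to zero. The same test shows that \cite[Lemma~11]{LT}, on which the converse in that paper rests, does not hold as stated. We do not use that lemma, and Theorem~\ref{thm:corner} confirms the value found in \cite{LT} for the amended problem.
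\end{remark}

Throughout, $\Phi$ is the standard Gaussian distribution function. The letter $K$ denotes a positive constant that depends only on $(P_0,P_1)$ and may change from line to line.

\section{Main Results}
We begin with the probabilistic constraint. The Neyman--Pearson function for $n$ samples is
\[
\beta_n(x)=\min\{P_1(C):C\in\F_n,\ P_0(C)\ge1-x\}.
\]

\begin{thm}\label{thm:prob}
Let $n\ge1$ and $0<\eps<1$. Every pair $(a,b)$ achievable under the probabilistic constraint satisfies
\begin{equation}\label{eq:prob}
b\ge\beta_n(\eps+a)\quad\text{and}\quad a\ge\tilde\beta_n(\eps+b).
\end{equation}
Conversely, if $(a,b)\in(0,1)^2$ satisfies \eqref{eq:prob} and $\eta>0$, then some SHT satisfying the constraint has $P_{1|0}\le a+\eta$ and $P_{0|1}\le b+\eta$.
\end{thm}

\begin{cor}\label{cor:prob}
If $V,\tilde V<\infty$, then
\[
G_n(\lambda,\eps)=\big(\lambda\sqrt{\tilde V}+(1-\lambda)\sqrt V\big)\Phi^{-1}(\eps)+o(1).
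\]
If $\max_i\E_i|Y_1|^3<\infty$, the remainder equals $\frac{\log n}{2\sqrt n}+O(n^{-1/2})$.
\end{cor}

The leading term is that of \cite[Theorem~1]{LT}, where the two variances are printed in the opposite order. Theorem~\ref{thm:prob} also allows $\eps=\eps_n\to0$ with $\log(1/\eps_n)=o(n)$. Among tests with both error probabilities at most $\eps_n$, it places the best $P_{0|1}$ between $\beta_n(2\eps_n)$ and $2\beta_n(\eps_n)$ for large $n$. On a finite alphabet, the fixed-length result of \cite{CTT} then gives $-\log P_{0|1}=nD-(1+o(1))\sqrt{2nV\log(1/\eps_n)}$.

We now turn to the expectation constraint. Under $P_0$ the walk $S_k$ drifts to $+\infty$. Its upward motion is described by
\[
\tau^>(y)=\inf\{k\ge0:S_k>y\},\qquad M(y)=\E_0[\tau^>(y)],
\]
and by the following transforms of the measure $\mathrm dM$ on $[0,\infty)$:
\[
\frac1L=\int e^{-y}\dd M(y),\qquad w(c)=\int\min\{1,e^{c-y}\}\dd M(y).
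\]
Its downward motion is described by
\[
\tau_-=\inf\{k:S_k<0\},\qquad H_-=-S_{\tau_-},\qquad I=-\inf_{k\ge0}S_k,\qquad p=P_0(I=0)>0,
\]
and by the upper quantile function $q(s)=\inf\{x\ge0:P_0(I>x)\le s\}$. Define
\begin{align}
h(c)&=\frac{w(c)-\E_0[w(c+H_-);\,\tau_-<\infty]}{p},\label{eq:h}\\
W(c,a)&=\int_a^1h(c+q(s))\dd s,\notag\\
\Psi(n,a)&=\sup_{c\in\mathbb R}Le^{-c}\big(W(c,a)-n\big).\label{eq:Psi}
\end{align}
Finally, put $\pi(t)=\Psi(t,0)$. We shall see that $\log\pi(t)\sim-tD$.

\begin{thm}\label{thm:region}
Consider the expectation constraint.
\begin{enumerate}
\item[(i)] For every $n>0$, every achievable pair satisfies $b\ge\Psi(n,a)$ and $a\ge\tilde\Psi(n,b)$.
\item[(ii)] There are $K$ and $n_0$, depending only on $(P_0,P_1)$, with the following property. Let $n\ge n_0$ and
\[
\eta_n=Kn\big(\pi(n)+\tilde\pi(n)\big)=e^{-n\min\{D,\tilde D\}+o(n)}.
\]
Then every $(a,b)\in(0,1)^2$ with $b\ge(1+\eta_n)\Psi(n,a)$ and $a\ge(1+\eta_n)\tilde\Psi(n,b)$ is achievable.
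\item[(iii)] For $n\ge n_0$ and all $a\in[\tilde\pi(n),1)$,
\[
\Psi(n,a)\le b_n^*(a)\le\big(1+Kn\pi(n)\big)\Psi(n,a).
\]
\end{enumerate}
\end{thm}

Part (iii) and its mirror image describe the two branches of the boundary, which meet near the corner $(\tilde\pi(n),\pi(n))$. To expand them, let $\tau_+=\tau^>(0)$ and $H_+=S_{\tau_+}$, and put
\[
A=\frac{\E_0[H_+^2]}{2\E_0[H_+]},\qquad B=\log\frac LD,\qquad
\gamma(a)=\E_0[I]-\frac1{1-a}\int_a^1q(s)\dd s.
\]
We have $0\le\gamma(a)\le1$, and $\gamma(a)\to0$ as $a\to0$. When $d=0$, $A$ and $B$ are the overshoot constants of \cite{LT}. Let $\psi_0\equiv0$. For $d>0$, let $\theta$ be the fractional part of $x/d+1/2$ and define the continuous $d$-periodic function
\[
\psi_d(x)=\log\frac{d}{2\sinh(d/2)}+\theta d+\log\big(1-\theta+\theta e^{-d}\big).
\]

\begin{thm}\label{thm:expansion}
\begin{enumerate}
\item[(i)] As $n\to\infty$, uniformly in $a\in[\tilde\pi(n),1)$,
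\[
b_n^*(a)=(1+o(1))\,(1-a)\,\pi\Big(\frac n{1-a}+\frac{\gamma(a)}D\Big).
\]
\item[(ii)] If $V<\infty$, then as $t\to\infty$,
\[
\log\pi(t)=-tD+A+B+\psi_d(tD-A)+o(1).
\]
\item[(iii)] If $V=\infty$, then as $t\to\infty$,
\[
\log\pi(t)+tD\sim J(tD)\to\infty,\qquad\text{where }J(y)=\frac1D\int_0^y\E_0[(Y_1-x)^+]\dd x.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:corner}
For every $\lambda\in[0,1]$,
\begin{equation}\label{eq:corner}
F_n(\lambda)=\lambda\big(\log\tilde\pi(n)+n\tilde D\big)+(1-\lambda)\big(\log\pi(n)+nD\big)+o(1).
\end{equation}
The same holds if only deterministic SHTs are allowed. In particular, if $V,\tilde V<\infty$, then
\begin{equation}\label{eq:corner2}
F_n(\lambda)=\lambda\big(\tilde A+\tilde B+\psi_d(n\tilde D-\tilde A)\big)+(1-\lambda)\big(A+B+\psi_d(nD-A)\big)+o(1).
\end{equation}
Now let $0<\lambda<1$. If $V$ or $\tilde V$ is infinite, then $F_n(\lambda)\to\infty$. If both are finite, $d>0$, and $D/d$ or $\tilde D/d$ is irrational, then $F_n(\lambda)$ has no limit.
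\end{thm}

For $d=0$, \eqref{eq:corner2} is the value in \cite[Theorem~2]{LT}. If $d>0$ and both ratios are rational, the main term of \eqref{eq:corner2} is periodic in $n$, so a limit exists only when one period consists of equal values.

\begin{remark}
For $d=0$ and $V<\infty$, Theorem~\ref{thm:expansion} reads
\[
-\log b_n^*(a)=\frac{nD}{1-a}+\gamma(a)-\log(1-a)-A-B+o(1).
\]
Thus the strong converse in the type-I error probability fails, and there is no term of order $\sqrt n$ or $\log n$. For general distributions, part (i) and Lemma~\ref{lem:pi} show that a sequence $a_n\ge\tilde\pi(n)$ has $b_n^*(a_n)\sim\pi(n)$ if and only if $a_n=o(1/n)$. This explains the cap in Definition~\ref{def:FG}.
\end{remark}

\subsection{Examples}
\begin{example}[Two Bernoullis]
Let $P_0=\mathrm{Bern}(2/3)$ and $P_1=\mathrm{Bern}(1/3)$. Then $d=\log2$, $D=\tilde D=d/3$, and $M(y)=3(\lfloor y/d\rfloor+1)$ for $y\ge0$. Write $n/3=k+\theta$ with $k$ an integer and $0\le\theta<1$. Formula \eqref{eq:pi} below gives $\pi(n)=2^{-k}(1-\theta/2)$. So for every $\lambda$, along $n\equiv0,1,2\pmod3$, $F_n(\lambda)$ tends respectively to
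\[
0,\qquad\log\frac{5\cdot2^{1/3}}6\approx0.0487,\qquad\log\frac{2^{5/3}}3\approx0.0566.
\]
An SPRT with fixed thresholds can reach only level $kd$, which gives $0$, $\frac13\log2\approx0.231$ and $\frac23\log2\approx0.462$. Such SPRTs are therefore not second-order optimal, even among deterministic tests.
\end{example}

\begin{example}[Two Exponentials]
Let $P_0$ and $P_1$ be exponential with rates $1$ and $1+\nu$, where $\nu>0$. Then $D=\nu-\log(1+\nu)$, and upward overshoots are exponential with mean $\nu$. Hence $M(y)=(y+\nu)/D$ and $w(y)=(y+1+\nu)/D$ for $y\ge0$. For $n\ge(1+\nu)/D$, evaluating \eqref{eq:Psi} gives
\[
\Psi(n,a)=(1-a)\exp\Big(D-\frac{nD}{1-a}-\gamma(a)\Big).
\]
This equals $b_n^*(a)$ up to a factor $1+O(ne^{-nD})$ for all $a\in[\tilde\pi(n),1)$.
\end{example}

\begin{example}[Heavy Tails]
If $P_0(Y_1>x)\sim x^{-\nu}$ with $1<\nu<2$, then
\[
\log\pi(n)+nD\sim\frac{(nD)^{2-\nu}}{(\nu-1)(2-\nu)D}.
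\]
So the second-order term can grow like any power of $n$ strictly between $0$ and $1$.
\end{example}

\section{Proof of Theorem~\ref{thm:prob}}
\subsection{Upper Bound on the Error Probabilities}
Let $(a,b)$ satisfy \eqref{eq:prob}. Order the values of $(S_n,\xi_0)$ lexicographically. Choose an upper set $C_0$ with $P_1(C_0)=b$ and a lower set $C_1$ with $P_0(C_1)=a$. By the Neyman--Pearson lemma and \eqref{eq:prob},
\[
P_0(C_0)\ge1-\eps-a,\qquad P_1(C_1)\ge1-\eps-b.
\]
At time $n$, declare $H_0$ on $C_0$ and $H_1$ on $C_1\setminus C_0$. Elsewhere, apply to fresh samples a fixed-length test with both error probabilities at most $\eta$. Then $P_{1|0}\le a+\eta$ and $P_{0|1}\le b+\eta$.

If $C_0$ and $C_1$ intersect, they cover all values and $T=n$. Otherwise $P_0(T>n)=1-P_0(C_0)-a\le\eps$, and likewise under $P_1$.

\subsection{Lower Bound on the Error Probabilities}
For an SHT achieving $(a,b)$, the event $C=\{T\le n,\delta=0\}\in\F_n$ has $P_0(C)\ge1-\eps-a$ and $P_1(C)\le b$. Hence $b\ge\beta_n(\eps+a)$. The other inequality is symmetric. \hfill$\square$

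\begin{proof}[Proof of Corollary~\ref{cor:prob}]
Every test in Definition~\ref{def:FG} has $P_{0|1}\ge\beta_n(\eps+n^{-2})$ and $P_{1|0}\ge\tilde\beta_n(\eps+n^{-2})$. The pair $(\tilde\beta_n(\eps),\beta_n(\eps))$ satisfies \eqref{eq:prob}, so twice this pair is achievable for large $n$, and it meets the cap. It remains to insert the fixed-length expansion
\[
-\log\beta_n(x)=nD+\sqrt{nV}\,\Phi^{-1}(x)+r_n(x).
\]
Locally uniformly in $x\in(0,1)$, the central limit theorem gives $r_n=o(\sqrt n)$ when $V<\infty$. When $\E_0|Y_1|^3<\infty$, we have $r_n=\frac12\log n+O(1)$; see \cite{Strassen} and \cite[Lemma~58]{PPV10}.
\end{proof}

\section{Proof of Theorem~\ref{thm:region}}
\subsection{Auxiliary Tools}
For a stopping time $\tau$ and an event $C\in\F_\tau$ contained in $\{\tau<\infty\}$, Wald's change of measure gives $P_1(C)=\E_0[e^{-S_\tau};C]$. In particular,
\begin{equation}\label{eq:ville}
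P_0(I\ge x)\le e^{-x},\qquad q(s)\le\log(1/s),\qquad\E_0[I]\le1.
\end{equation}
We use the following standard facts on ladder heights and renewal processes \cite{Feller,Gut,Woodroofe}.

\begin{thm}\label{thm:renewal}
Under $P_0$, $m=\E_0[\tau_+]$ is finite, $\E_0[H_+]=mD$, and $H_+$ has the same span as $Y_1$. Moreover $M=mU$, where $U$ is the renewal function of $H_+$, counting the renewal at $0$. The following hold.
\begin{enumerate}
\item[(R1)] $M(y+x)-M(y-)\le M(x)$ for $x\ge0$, and $M(y)/y\to1/D$ as $y\to\infty$.
\item[(R2)] For $x\in\mathbb G$, $M(y+x)-M(y)\to x/D$ as $y\to\infty$.
\item[(R3)] The overshoots $S_{\tau^>(y)}-y$, $y\ge0$, form a tight family.
\item[(R4)] If $\E_0[H_+^2]<\infty$, then $DM(y)=y+A+d/2+o(1)$ as $y\to\infty$ in $\mathbb G$.
\end{enumerate}
\end{thm}

From the definition of $w$,
\begin{equation}\label{eq:wexp}
0\le w(c)\le e^c/L,\qquad\text{with }w(c)=e^c/L\text{ for }c\le0.
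\end{equation}
Fubini's theorem gives $w(c)=\int_0^\infty M(c+u)e^{-u}\dd u$. By (R1), (R2) and dominated convergence, for $x\ge0$,
\begin{equation}\label{eq:winc}
0\le w(c+x)-w(c)\le K(1+x),\qquad\lim_{c\to\infty}\big(w(c+x)-w(c)\big)=\frac xD\quad\text{if }x\in\mathbb G.
\end{equation}

The first lemma deals with the upper boundary.

\begin{lemma}\label{lem:stop}
For every $c\in\mathbb R$ and every stopping time $T$ with $\E_0[T]<\infty$,
\[
\E_0[T+w(c-S_T)]\ge w(c).
\]
Equality holds if $T\le\tau^>(c)$.
\end{lemma}
\begin{proof}
Let $\bar S_k=\max_{j\le k}S_j$ and $g(y)=\min\{1,e^{c-y}\}$. Since $M(y)=\sum_{k\ge0}P_0(\bar S_k\le y)$, we have $w(c)=\E_0\sum_{k\ge0}g(\bar S_k)$. By the strong Markov property,
\[
\E_0[T+w(c-S_T)]=\E_0\Big[\sum_{k<T}1+\sum_{k\ge T}g\Big(\max_{T\le j\le k}S_j\Big)\Big].
\]
The $k$th term on the right is at least $g(\bar S_k)$. If $S_j\le c$ for all $j<T$, it equals $g(\bar S_k)$.
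\end{proof}

The next two lemmas deal with the lower boundary.

\begin{lemma}\label{lem:h}
The function $h$ is nonnegative and nondecreasing, and $\E_0[h(c+I)]=w(c)$. Consequently $h\le w$ and $W(c,0)=w(c)$.
\end{lemma}
\begin{proof}
Let $Q(x)=\int_{(x,\infty)}e^{-y}\dd M(y)$, which is bounded and nonincreasing. By Fubini's theorem, $w(c)=\int_{-\infty}^ce^xQ(x)\dd x$. Changing measure at $\tau_-$, which is finite $P_1$-almost surely, gives
\[
\E_0[w(c+H_-);\tau_-<\infty]=\int_{-\infty}^ce^x\,\E_0[e^{H_-}Q(x+H_-);\tau_-<\infty]\dd x=\int_{-\infty}^ce^x\,\E_1[Q(x+H_-)]\dd x.
\]
Therefore
\[
h(c)=\frac1p\int_{-\infty}^ce^x\big(Q(x)-\E_1[Q(x+H_-)]\big)\dd x,
\]
and the integrand is nonnegative.

Let $\tau_j$ be the $j$th strict descending ladder epoch, with $\tau_0=0$, and let $u_j=\E_0[w(c-S_{\tau_j});\tau_j<\infty]$. By \eqref{eq:h} and the strong Markov property,
\[
\E_0[h(c+I);\,\tau_j<\infty=\tau_{j+1}]=p\,\E_0[h(c-S_{\tau_j});\tau_j<\infty]=u_j-u_{j+1}.
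\]
Now sum over $j\ge0$. We have $u_0=w(c)$. Also $u_j\le\E_0[w(c+I);\tau_j<\infty]\to0$, because $w(c+I)$ is integrable by \eqref{eq:ville} and \eqref{eq:winc}.
\end{proof}

For $a\in(0,1)$ we have $P_0(I>q(a))\le a\le P_0(I\ge q(a))$. Let $\sigma_a$ equal either $\inf\{k\ge0:S_k\le-q(a)\}$ or $\inf\{k\ge0:S_k<-q(a)\}$. The choice is made by $\xi_1$, with probabilities such that $P_0(\sigma_a<\infty)=a$.

\begin{lemma}\label{lem:rearr}
Let $T$ be a stopping time, and let $C\in\F_T$ satisfy $C\subseteq\{T<\infty\}$ and $P_0(C)\le a$. Then
\[
\E_0[w(c-S_T);C]\le\int_0^ah(c+q(s))\dd s=w(c)-W(c,a).
\]
Equality holds for $T=\sigma_a$ and $C=\{\sigma_a<\infty\}$.
\end{lemma}
\begin{proof}
On $C$, the variable $I'=S_T-\inf_{k\ge T}S_k$ is independent of $\F_T$ and has the law of $I$. Also $I'-S_T\le I$. By Lemma~\ref{lem:h},
\[
\E_0[w(c-S_T);C]=\E_0[h(c-S_T+I');C]\le\E_0[h(c+I);C]\le\int_0^ah(c+q(s))\dd s.
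\]
The last step holds because $h$ is nonnegative and nondecreasing, so the best event of probability at most $a$ is one of probability $a$ on which $I$ is largest.

At time $\sigma_a$ the walk is at its running minimum, so $I'-S_{\sigma_a}=I$. The event $\{\sigma_a<\infty\}$ has probability $a$ and lies between $\{I>q(a)\}$ and $\{I\ge q(a)\}$. So both inequalities are equalities.
\end{proof}

Call a stopping time $\tau$ a \emph{threshold rule at level $c\ge0$} if $\tau\le\tau^>(c)$ and $S_\tau\ge c$ whenever $\tau<\infty$. One example is $\tau^\ge(c)=\inf\{k\ge0:S_k\ge c\}$, whose mean under $P_0$ is $M(c-)$. Let
\[
\ell(t)=\inf\{y\ge0:M(y)\ge t\}.
\]
Then $M(\ell(t)-)\le t\le M(\ell(t))$, and $\ell(t)\sim tD$ by (R1).

Let $\rho_t$ equal $\tau^\ge(\ell(t))$ if $\xi_0$ is below a cutoff, and $\tau^>(\ell(t))$ otherwise. Choose the cutoff so that $\E_0[\rho_t]=t$. Then $\rho_t$ is a threshold rule at level $\ell(t)$, and it is $P_0$-almost surely nondecreasing in $t$.

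\begin{lemma}\label{lem:pi}
For $t\ge0$,
\begin{equation}\label{eq:pi}
\pi(t)=Le^{-\ell(t)}\big(w(\ell(t))-t\big)=L\int_t^\infty e^{-\ell(s)}\dd s.
\end{equation}
Every threshold rule $\tau$ has $P_1(\tau<\infty)=\pi(\E_0[\tau])$. Moreover,
\begin{equation}\label{eq:pibound}
K^{-1}e^{-\ell(t)}\le\pi(t)\le e^{-\ell(t)},\qquad L\le-(\log\pi)'(t)\le K\quad\text{for almost every }t.
\end{equation}
\end{lemma}
\begin{proof}
The measure $\mathrm dM$ is the image of Lebesgue measure under $\ell$. Hence
\[
w(c)=\int_0^\infty\min\{1,e^{c-\ell(s)}\}\dd s\le t+e^c\int_t^\infty e^{-\ell(s)}\dd s,
\]
with equality at $c=\ell(t)$. Since $\pi(t)=\sup_cLe^{-c}(w(c)-t)$, this proves \eqref{eq:pi}.

Let $\tau$ be a threshold rule. Lemma~\ref{lem:stop}, \eqref{eq:wexp} and a change of measure give
\[
\E_0[\tau]+L^{-1}e^cP_1(\tau<\infty)\ge w(c)\quad\text{for all }c,
\]
with equality when $c$ is the level of $\tau$. So $P_1(\tau<\infty)=\pi(\E_0[\tau])$. Taking $\tau=\rho_t$ yields $\pi(t)\le e^{-\ell(t)}$.

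By (R2) there is $r$ with $M(y+r)\ge M(y)+1$ for all $y\ge0$. Then $\ell(t+1)\le\ell(t)+r$, and \eqref{eq:pi} gives $\pi(t)\ge Le^{-\ell(t)-r}$. The bounds on the derivative follow from $\pi'=-Le^{-\ell}$.
\end{proof}

\begin{lemma}\label{lem:small}
For $n\ge1$ and $0<a<1$,
\[
\Psi(n,a)\ge\big(1-Ka(n+\log(1/a))\big)\pi(n).
\]
\end{lemma}
\begin{proof}
Take $c=\ell(n)\le Kn$ in \eqref{eq:Psi}. By \eqref{eq:pi},
\[
\Psi(n,a)\ge\pi(n)-Le^{-c}\int_0^ah(c+q(s))\dd s.
\]
Here $e^{-c}\le K\pi(n)$, and $h(c+q(s))\le w(c+q(s))\le K(n+\log(1/s))$ by \eqref{eq:ville} and \eqref{eq:winc}. Integrating over $s$ proves the claim.
\end{proof}

\subsection{Upper Bound on the Error Probabilities}
We first prove the upper bound in part (iii). Let $n$ be large enough that $\ell(n)\ge1$, let $a\in[\tilde\pi(n),1)$, and write $\sigma=\sigma_a$.

The map $t\mapsto\E_0[\min\{\sigma,\rho_t\}]$ is $1$-Lipschitz and is at most $t$. It tends to infinity because $P_0(\sigma=\infty)>0$. So it equals $n$ at some $t\ge n$. Put $\tau=\rho_t$ and $c=\ell(t)\ge\ell(n)$.

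Consider the randomized SPRT with $T=\min\{\sigma,\tau\}$ that declares $H_0$ exactly when $\tau<\sigma$. There are no ties, since $S_\tau\ge c>0\ge S_\sigma$. By construction, $\E_0[T]=n$ and $P_{1|0}\le a$.

With the hypotheses interchanged, $\sigma$ is a threshold rule. Lemma~\ref{lem:pi} therefore gives $\tilde\pi(\E_1[\sigma])=a\ge\tilde\pi(n)$. As $\tilde\pi$ is strictly decreasing, $\E_1[T]\le\E_1[\sigma]\le n$. So the test meets the expectation constraint.

The equality case of Lemma~\ref{lem:stop} gives
\[
n+\E_0[w(c-S_\tau);\tau<\sigma]+\E_0[w(c-S_\sigma);\sigma<\tau]=w(c).
\]
By \eqref{eq:wexp}, the first expectation is $L^{-1}e^cP_{0|1}$. By Lemma~\ref{lem:rearr}, the second is $w(c)-W(c,a)-\Delta$, where
\[
\Delta=\E_0[w(c-S_\sigma);\,\tau<\sigma<\infty].
\]
Hence
\begin{equation}\label{eq:gap}
P_{0|1}=Le^{-c}\big(W(c,a)-n+\Delta\big)\le\Psi(n,a)+Le^{-c}\Delta.
\end{equation}

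To bound $\Delta$, let $I'=S_\tau-\inf_{k\ge\tau}S_k$. It is independent of $\F_\tau$ and has the law of $I$. On $\{\tau<\sigma<\infty\}$ we have $I'\ge c-S_\sigma\ge c$. By \eqref{eq:ville} and \eqref{eq:winc},
\begin{equation}\label{eq:Delta}
\Delta\le P_0(\tau<\sigma)\,\E_0[w(I);I\ge c]\le K\,P_0(\sigma>0)\,(1+c)e^{-c}.
\end{equation}

We compare this with $P_{0|1}$ itself. By (R3) there is $r$, depending only on $(P_0,P_1)$, with $P_0(S_\tau>c+r)\le p/2$. The event $\{\sigma>0\}$ depends only on $\xi_1$, so it is independent of $(I,S_\tau)$. On $\{\sigma>0,\,I=0\}$ we have $\sigma=\infty$. Thus
\begin{equation}\label{eq:low}
P_{0|1}=\E_0[e^{-S_\tau};\tau<\sigma]\ge P_0(\sigma>0)\,\E_0[e^{-S_\tau};I=0]\ge P_0(\sigma>0)\,\frac p2\,e^{-c-r}.
\end{equation}
Together, \eqref{eq:Delta} and \eqref{eq:low} give $Le^{-c}\Delta\le K(1+c)e^{-c}P_{0|1}$, uniformly in $a$. Since $c\ge\ell(n)$, \eqref{eq:pibound} gives $(1+c)e^{-c}\le Kn\pi(n)$. Substituting in \eqref{eq:gap} shows that for large $n$,
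\[
P_{0|1}\le\big(1+Kn\pi(n)\big)\Psi(n,a).
\]

Now let $(a,b)$ be as in part (ii). If $a\ge\tilde\pi(n)$, the test just constructed achieves $(a,b)$. Suppose instead that $a<\tilde\pi(n)$. The function $\Psi(n,\cdot)$ is nonincreasing and $\log(1/\tilde\pi(n))=O(n)$, so Lemma~\ref{lem:small} gives
\[
\Psi(n,a)\ge\Psi(n,\tilde\pi(n))\ge\big(1-Kn\tilde\pi(n)\big)\pi(n).
\]
If the constant in $\eta_n$ is large enough, this forces $b\ge\pi(n)$ for large $n$. The same construction with the hypotheses interchanged then achieves $(a,b)$.

\subsection{Lower Bound on the Error Probabilities}
Let $(\delta,T)$ be any SHT with $\E_0[T]\le n$ and $P_{1|0}\le a$, and let $c\in\mathbb R$. Apply Lemma~\ref{lem:stop}, then \eqref{eq:wexp} on $\{\delta=0\}$ and Lemma~\ref{lem:rearr} on $\{\delta=1\}$:
\begin{align*}
w(c)&\le\E_0[T]+\E_0[w(c-S_T);\delta=0]+\E_0[w(c-S_T);\delta=1]\\
&\le n+L^{-1}e^cP_{0|1}+w(c)-W(c,a).
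\end{align*}
Thus $P_{0|1}\ge Le^{-c}(W(c,a)-n)$ for every $c$, that is, $P_{0|1}\ge\Psi(n,a)$. With its mirror image, this proves part (i) and the lower bound in part (iii). \hfill$\square$

\section{Proofs of Theorems~\ref{thm:expansion} and~\ref{thm:corner}}
\subsection{Expansion of the Boundary}
We prove Theorem~\ref{thm:expansion}(i). For $x\in\mathbb G$ with $x\ge0$, \eqref{eq:h} gives
\[
h(c+x)-w(c)=\frac{w(c+x)-w(c)-\E_0[w(c+x+H_-)-w(c);\tau_-<\infty]}p.
\]
Decomposing at $\tau_-$ shows that $\E_0[H_-;\tau_-<\infty]=p\,\E_0[I]$. By \eqref{eq:winc}, the function
\[
e_c(x)=h(c+x)-w(c)-\frac{x-\E_0[I]}D
\]
is therefore bounded in absolute value by $K(1+x)$, and it tends to zero as $c\to\infty$. So $\kappa(c)=\E_0|e_c(I)|/p$ is bounded and tends to zero. For every $a\in[0,1)$,
\begin{equation}\label{eq:Wexp}
\Big|\frac{W(c,a)}{1-a}-w(c)+\frac{\gamma(a)}D\Big|\le\frac1{1-a}\int_a^1|e_c(q(s))|\dd s\le\kappa(c).
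\end{equation}
The last step is clear if $1-a\ge p$. Otherwise $q=0$ on $(a,1)$, and $|e_c(0)|\le\kappa(c)$ because $P_0(I=0)=p$.

Let $t=n/(1-a)+\gamma(a)/D\ge n$ and fix $\eta>0$. Choose $c_0$ such that $\kappa(c)\le\eta$ for $c\ge c_0$. Once $n>w(c_0)+\sup\kappa+\eta$, every $c<c_0$ gives a negative value in the suprema defining $\Psi(n,a)$ and $\pi(t\pm\eta)$. These suprema are positive, so such $c$ can be ignored. Then \eqref{eq:Wexp} yields
\[
\pi(t+\eta)\le\frac{\Psi(n,a)}{1-a}\le\pi(t-\eta).
\]
Since $\log\pi$ is Lipschitz and $\eta$ is arbitrary, the claim follows from Theorem~\ref{thm:region}(iii).

\subsection{Expansion of $\pi$}
Since $\E_0[e^{-Y_1}]=1$, the variance $V$ is finite exactly when $\E_0[(Y_1^+)^2]$ is finite. Put $z(x)=\E_0[(H_+-x)^+]$ and $z_Y(x)=\E_0[(Y_1-x)^+]$. Conditioning on the position just before $\tau_+$ gives, for $x\ge0$,
\begin{equation}\label{eq:z}
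z(x)=\int_{[0,\infty)}z_Y(x+u)\,\Lambda(\mathrm du),\qquad\Lambda=\sum_{k\ge0}P_0(\tau_+>k,\,-S_k\in\cdot\,).
\end{equation}
The measure $\Lambda$ has total mass $m$.

\emph{Part (ii).} If $V<\infty$, then $z\le mz_Y$ is integrable, so $\E_0[H_+^2]<\infty$ and (R4) applies. Let $\ell_0(s)=sD-A$ if $d=0$. If $d>0$, let $\ell_0(s)$ be the multiple of $d$ nearest to $sD-A$. In the latter case $\ell(s)=jd$ exactly when $M((j-1)d)<s\le M(jd)$. In both cases (R4) implies that, for each $\eta>0$ and all large $s$,
\[
\ell_0(s-\eta)\le\ell(s)\le\ell_0(s+\eta).
\]
By \eqref{eq:pi}, $\pi_0(t+\eta)\le\pi(t)\le\pi_0(t-\eta)$ for large $t$, where $\pi_0(t)=L\int_t^\infty e^{-\ell_0(s)}\dd s$.

For $d>0$, write $tD-A=(j-\frac12+\theta)d$ with $j$ an integer and $0\le\theta<1$. Summing a geometric series gives
\[
\pi_0(t)=\frac LD\,d\,e^{-jd}\,\frac{1-\theta+\theta e^{-d}}{1-e^{-d}}=\exp\big(-tD+A+B+\psi_d(tD-A)\big).
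\]
The final expression is also correct for $d=0$. Since $\psi_d$ is uniformly continuous, letting $\eta\to0$ proves part (ii).

\emph{Part (iii).} If $V=\infty$, then $J(y)\to\infty$. For each fixed $u$, the ratio $\int_0^yz_Y(x+u)\dd x\big/\int_0^yz_Y(x)\dd x$ lies in $[0,1]$ and tends to one. So \eqref{eq:z} and dominated convergence give $\int_0^yz(x)\dd x\sim mD\,J(y)$.

By Wald's identity and a decomposition at the last ladder point not exceeding $y$,
\[
DM(y)-y=\E_0[S_{\tau^>(y)}-y]=\int_{[0,y]}z(y-x)\dd U(x).
\]
Fix $r\in\mathbb G$ with $r>0$, and split the range of integration into the blocks $(y-(j+1)r,\,y-jr]$. Given $\eta>0$, (R2) shows that all but a bounded number of these blocks have $U$-mass within $\eta$ of $r/(mD)$. By (R1), the other blocks contribute $O(1)$. Since $z$ is nonincreasing, its upper and lower Riemann sums differ from $\int_0^yz(x)\dd x$ by $O(1)$. Hence $DM(y)-y\sim J(y)$.

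Take $y=\ell(t)$. By (R1), $|M(\ell(t))-t|\le M(0)$, so $tD-\ell(t)\sim J(\ell(t))$. The function $J$ is concave and nondecreasing with $J(0)=0$, and $\ell(t)\sim tD$. So $J(\ell(t))\sim J(tD)$. Finally, $\log\pi(t)=-\ell(t)+O(1)$ by \eqref{eq:pibound}. \hfill$\square$

\subsection{The Corner Point}
By Theorem~\ref{thm:region}(i) and Lemma~\ref{lem:small}, every SHT admitted in the definition of $F_n$ has
\[
P_{0|1}\ge(1-K/n)\pi(n),\qquad P_{1|0}\ge(1-K/n)\tilde\pi(n).
\]
This is the lower bound in \eqref{eq:corner}.

For the upper bound we replace the external randomness by the signs of the early observations. Let $c=\ell(n)$ and $C^*=\{S_{\tau^\ge(c)}=c\}$, so that $M(c)=M(c-)+mP_0(C^*)$. For an event $C\subseteq C^*$ in $\F_{\tau^\ge(c)}$, let $\tau=\tau^>(c)$ on $C$ and $\tau=\tau^\ge(c)$ elsewhere. This is a threshold rule with
\[
\E_0[\tau]=M(c-)+mP_0(C).
\]

Let $j=\lfloor n/2\rfloor$. By the strong law of large numbers, $P_0(\tau^\ge(c)<j)\to0$. Partition $C^*\cap\{\tau^\ge(c)\ge j\}$ according to which of $Y_1,\ldots,Y_j$ are positive. Each cell belongs to $\F_{\tau^\ge(c)}$ and has probability at most $\max\{P_0(Y_1>0),P_0(Y_1\le0)\}^j$. This tends to zero, because $Y_1$ takes both signs. Since $M(c-)\le n\le M(c)$, a suitable union $C$ of cells gives $n-o(1)\le\E_0[\tau]\le n$. By Lemma~\ref{lem:pi}, $P_1(\tau<\infty)=(1+o(1))\pi(n)$.

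Construct $\tilde\tau$ in the same way with the hypotheses interchanged. Stop at $\min\{\tau,\tilde\tau\}$, and declare $H_0$ if $\tau$ comes first. For large $n$ this test is deterministic and meets the expectation constraint, and
\[
P_{0|1}\le(1+o(1))\pi(n),\qquad P_{1|0}\le(1+o(1))\tilde\pi(n).
\]
This proves \eqref{eq:corner}. Formula \eqref{eq:corner2} and the claim for infinite variance now follow from Theorem~\ref{thm:expansion}.

Finally, suppose that $d>0$ and that $D/d$ or $\tilde D/d$ is irrational. The limit points of $(nD,n\tilde D)$ in $(\mathbb R/d\mathbb Z)^2$ form an infinite closed subgroup. This subgroup contains a line $\{(su,sv):s\in\mathbb R\}$ with $(u,v)\ne(0,0)$. The function $\psi_d$ is strictly concave between consecutive points of $d\mathbb Z+d/2$. Hence, for $0<\lambda<1$,
\[
s\mapsto\lambda\psi_d(sv-\tilde A)+(1-\lambda)\psi_d(su-A)
\]
is strictly concave on some interval, and so is not constant. By \eqref{eq:corner2}, $F_n(\lambda)$ has more than one limit point. \hfill$\square$

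\section{Conclusion and Future Work}
For every pair of distributions with positive and finite relative entropies, we have found the optimal error tradeoff under both constraints on the sample size. Under the probabilistic constraint the description is exact up to closure. Under the expectation constraint it is accurate to a factor exponentially close to one, and it shows that each hypothesis of \cite[Theorem~2]{LT} is needed for a finite limit in general.

Three questions remain. First, we do not claim that the factor $1+\eta_n$ is the smallest possible. It arises from paths that reach one boundary and later cross the other. Second, away from the corner our tests may randomize, and for large $a$ they may stop before the first sample. The best constant for deterministic tests at a fixed $a$ may be different. Third, one may ask for an analogue of \eqref{eq:Psi} for three or more hypotheses, where the log-likelihood ratios form a multidimensional walk.

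\end{document}
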